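\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\hh}{H_\theta^{1,1}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Scattering and standing waves for 2D ICQNLS]{Small data scattering of the
2D inhomogeneous cubic-quintic NLS: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the small data scattering for the two-dimensional equation
$$
iu_t=-\Delta u+K_1(x)|u|^2u+K_2(x)|u|^4u,\qquad |\partial^jK_l|\lesssim |x|^{b_l-j},
$$
which Cho and Lee stated in the angularly regular space $\hh$ for
$0\le b_1<\frac13$ and $0\le b_2<\frac43$. Their statement is false for every
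$b_1>0$ in this range, because there can be arbitrarily small standing waves.
For $b_1=0$ we give a short proof, valid for all $0\le b_2\le2$. For $0<b_1<1$
and $0\le b_2\le2$ we obtain the same conclusion when the data are also small
in a weighted norm.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the inhomogeneous cubic-quintic nonlinear
Schr\"odinger equation (ICQNLS)
\begin{equation}\label{eq}
\begin{cases}
iu_t=-\Delta u+Q(u)\quad\text{in }\R^{1+2},\\
u(0)=\varphi,
\end{cases}
\qquad Q(u)=K_1(x)|u|^2u+K_2(x)|u|^4u.
\end{equation}
Throughout, $K_1,K_2\in C^2(\R^2\setminus\{0\};\mathbb C)$, and there are
$b_1,b_2\ge0$ such that
\begin{equation}\label{K}
|\partial^jK_l(x)|\lesssim|x|^{b_l-j},\qquad j=0,1,2,\quad l=1,2.
\end{equation}
Solutions are understood in the sense of Duhamel's formula
\begin{equation}\label{duhamel}
u=e^{it\Delta}\varphi+\Gamma Q(u),\qquad
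\Gamma F(t):=-i\int_0^te^{i(t-t')\Delta}F(t')\,dt'.
\end{equation}

Growing coefficients have mostly been treated for radial solutions, whose
spatial decay \cite{strauss} offsets the growth. For the nonlinearity
$-|x|^b|u|^{p-1}u$, Dinh, Majdoub and Saanouni \cite{dms} proved radial
scattering below the ground state, under the condition $p>3+2b$ in the plane.
Majdoub and Saanouni \cite{ms} constructed standing waves of prescribed mass.
Cho \cite{cho} replaced radial symmetry by angular regularity in three
dimensions, and Cho and Lee \cite{cl} took up the planar problem \eqref{eq}.

Let $\partial_\theta=x_1\partial_2-x_2\partial_1$. The space used in \cite{cl}
is, with an equivalent norm,
$$
\hh=\{f:\|f\|_{\hh}:=\|\D f\|_{L^2}<\infty\},\qquad
\D f:=(f,\nabla f,\partial_\theta f,\nabla\partial_\theta f).
$$
On radial functions this is the $H^1$ norm. A global solution \emph{scatters}
in $\hh$ if $\|u(t)-e^{it\Delta}\varphi_\pm\|_{\hh}\to0$ as $t\to\pm\infty$ for
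some $\varphi_\pm\in\hh$. The main theorem of \cite{cl} (Theorem 1.2; we refer
to the arXiv version) asserts the following for $0\le b_1<\frac13$ and
$0\le b_2<\frac43$.
\begin{itemize}
\item[(S)] \emph{For every $\varphi$ small enough in $\hh$, problem \eqref{eq}
has exactly one solution in $(C\cap L^\infty)(\R;\hh)$, and it scatters in
$\hh$.}
\end{itemize}
This theorem cannot be proved at full strength, because it is false when
$b_1>0$. We prove it for all the exponents at which it is true, disprove it
for the others, and supply a hypothesis that restores it there. We know of no
other proof or earlier correction.

Uniqueness needs no smallness, and we record it first.

\begin{prop}\label{unique}
Let $0\le b_1\le1$ and $0\le b_2\le2$. On any interval $I\ni0$, problem
\eqref{eq} has at most one solution in $C(I;\hh)$.
\end{prop}

Our main result is the following.

\begin{thm}\label{main}
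Let $0\le b_2\le2$.\\
{\bf (1)} If $b_1=0$, then {\rm (S)} holds.\\
{\bf (2)} If $0<b_1<1$, then the conclusion of {\rm (S)} holds whenever
\begin{equation}\label{weighted}
\|\varphi\|_{\hh}+\||x|\varphi\|_{L^2}+\||x|\partial_\theta\varphi\|_{L^2}
\end{equation}
is small enough.
\end{thm}

The proof rests on the estimate
\begin{equation}\label{key}
\||x|^{\frac12}e^{it\Delta}f\|_{L_t^4L_x^\infty}\lesssim
\|f\|_{L^2}+\|\partial_\theta f\|_{L^2}.
\end{equation}
For data in $\hh$ it controls both $u$ and $\nabla u$. In each term of
$\D(K_2|u|^4u)$, at least four of the five factors carry no $\partial_\theta$.
By \eqref{key} these four absorb the weight $|x|^2$, and their product is
integrable in time. This replaces the extended Strichartz estimates, angular
Besov spaces and fractional Hardy inequalities of \cite{cl}, as well as the
division into cases according to $b_2$.

For radial $f$, \eqref{key} is the weighted Strichartz estimate of Killip, Tao
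and Visan \cite{ktv}; see also \cite{kt} for the underlying decay estimate and
\cite{jwy} for related estimates with angular regularity. We use the same
$TT^*$ argument as in the radial case, with $(1-\partial_\theta^2)^{-1}$ in
place of the average over rotations. Part (2) also uses the pseudo-conformal
transformation, in the manner of Tsutsumi and Yajima \cite{ty} and Cazenave and
Weissler \cite{cw}.

In the opposite direction, the weighted norms in \eqref{weighted} cannot simply
be dropped.

\begin{thm}\label{counter}
Let $0<b_1<1$ and $0\le b_2<2$. Let $K_1=-|x|^{b_1}$, and let $K_2$ be any real
radial function satisfying \eqref{K}, for example $0$ or $\pm|x|^{b_2}$. Then
there are radial $\psi\ne0$, arbitrarily small in $\hh$, for which the solution
with data $\psi$ is a standing wave $e^{i\omega t}\psi$, $\omega\in\R$. It does
not scatter, even in $L^2$. In particular {\rm (S)} fails.
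\end{thm}

This is the familiar obstruction for mass-subcritical equations. If $K_2=0$ and
$\psi\in H^1$ is a nonzero radial solution of
$-\Delta\psi+\psi=|x|^{b_1}\psi^3$ (see \cite{dms,ms}), then
$e^{i\lambda^2t}\lambda^{1+b_1/2}\psi(\lambda x)$ solves \eqref{eq}, and its
$\hh$ norm is $O(\lambda^{b_1/2})$ as $\lambda\to0$. To allow $K_2\neq0$ we give
a direct proof by constrained minimization, following \cite{cali,ms}.
Remark \ref{gap} identifies the step of \cite{cl} that fails.

Thus, for $0\le b_1<1$ and $0\le b_2\le2$, statement (S) holds for all
coefficients obeying \eqref{K} if and only if $b_1=0$. We do not decide whether
(S) holds for $b_1>0$ under a sign condition such as $K_1\ge0$.

Section 2 contains the linear estimates. Proposition \ref{unique},
Theorem \ref{main} and Theorem \ref{counter} are proved in Sections 3, 4 and 5,
respectively.

\medskip
\noindent\textbf{Notations.}

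\noindent$\bullet$ $B$ is the unit disc, $(\rho,\theta)$ are polar coordinates,
and $R_\phi$ is the rotation by the angle $\phi$.

\noindent$\bullet$ For an interval $I$ we put $L_I^qL^r=L^q(I;L^r(\R^2))$ and
$$
S(I)=L_I^\infty L^2\cap L_I^4L^4,\qquad N(I)=L_I^1L^2+L_I^{4/3}L^{4/3}.
$$

\noindent$\bullet$ $X(I)$ is the Banach space of $u\in C(I;\hh)$ with finite
norm
$$
\|u\|_{X(I)}=\|\D u\|_{S(I)}+\||x|^{\frac12}(u,\nabla u)\|_{L_I^4L^\infty}.
$$
This norm is invariant under complex conjugation.

\noindent$\bullet$ $[f]$ is the radial function
$\big(\int_0^{2\pi}(|f|^2+|\partial_\theta f|^2)\,d\theta\big)^{1/2}$. Sobolev's
inequality on the circle gives $|f|\lesssim[f]$ and $[fg]\lesssim[f][g]$.

\noindent$\bullet$ Implicit constants may depend on $b_l$ and on the constants
in \eqref{K}, but not on $I$.

\section{Preliminary lemmas}

Besides the inequalities of Sobolev and Hardy--Littlewood--Sobolev, the
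scattering proof quotes two results: the classical Strichartz estimates and the
Christ--Kiselev lemma.

\begin{lem}[{\cite[Section 2.3]{caz}}]\label{stri}
For every interval $I$ we have
$\|\int_Ie^{-it\Delta}F(t)\,dt\|_{L^2}\lesssim\|F\|_{N(I)}$. If $0\in I$,
$g\in L^2$ and $F\in N(I)$, then $e^{it\Delta}g+\Gamma F\in C(I;L^2)$ and
$$
\|e^{it\Delta}g+\Gamma F\|_{S(I)}\lesssim\|g\|_{L^2}+\|F\|_{N(I)}.
$$
\end{lem}

\begin{lem}[{\cite{ck}; see also \cite[Section 2.3]{tao}}]\label{CK}
Let $Y_1,Y_2$ be Banach spaces, $0\in I$ and $1\le p<q<\infty$. If
$F\mapsto\int_Ik(t,t')F(t')\,dt'$ is bounded from $L^p(I;Y_1)$ to $L^q(I;Y_2)$
with norm $M$, then $F\mapsto\int_0^tk(t,t')F(t')\,dt'$ is bounded with norm at
most $C_{p,q}M$.
\end{lem}

Let $A=(1+\partial_\theta)^{-1}$ be the operator that multiplies the $n$-th
angular Fourier mode by $(1+in)^{-1}$. It is bounded on $L^2$ and commutes with
$e^{it\Delta}$. The next lemma contains \eqref{key}.

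\begin{lem}\label{wstri}
If $0\in I$, then
$\||x|^{\frac12}A(e^{it\Delta}g+\Gamma F)\|_{L_I^4L^\infty}
\lesssim\|g\|_{L^2}+\|F\|_{N(I)}$.
\end{lem}

\begin{proof}
We have
$$
AA^*f(x)=\frac1{2\pi}\int_0^{2\pi}G(\phi)f(R_\phi x)\,d\phi,\qquad
G(\phi)=\sum_{n\in\mathbb Z}\frac{e^{in\phi}}{1+n^2},
$$
where $G$ is bounded and $G'\in L^2(0,2\pi)$. The kernel of $e^{it\Delta}$ is
$(4\pi it)^{-1}e^{i|x-y|^2/4t}$. Hence the kernel of $AA^*e^{it\Delta}$ has
modulus
\begin{equation}\label{kernel}
\frac1{8\pi^2|t|}\left|\int_0^{2\pi}G(\phi)e^{-iz\cos(\phi-\alpha)}\,d\phi\right|,
\qquad z=\frac{|x||y|}{2t},
\end{equation}
where $\alpha$ is the angle from $x$ to $y$. Uniformly in $\alpha$ and
$\phi\in[0,2\pi]$,
$$
\left|\int_0^\phi e^{-iz\cos(\sigma-\alpha)}\,d\sigma\right|\lesssim|z|^{-\frac12}.
$$
Indeed, the points within $|z|^{-1/2}$ of $\alpha+\pi\mathbb Z$ contribute
$O(|z|^{-1/2})$. On the at most three remaining intervals,
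$(z\sin(\sigma-\alpha))^{-1}$ has supremum and total variation $O(|z|^{-1/2})$,
and one integration by parts gives the bound. Integrating by parts against $G$,
we see that \eqref{kernel} is $O((|t||x||y|)^{-1/2})$.

For $h\in C_0^\infty(\R^{1+2})$, this bound and the Hardy--Littlewood--Sobolev
inequality give
$$
\left\|\int A^*e^{-it\Delta}\big(|x|^{\frac12}h(t)\big)\,dt\right\|_{L^2}^2
\lesssim\iint\frac{\|h(t)\|_{L^1}\|h(t')\|_{L^1}}{|t-t'|^{1/2}}\,dt\,dt'
\lesssim\|h\|_{L_\R^{4/3}L^1}^2.
$$
By duality this is the lemma for $F=0$. Taking
$g=\int_Ie^{-it'\Delta}F(t')\,dt'$ and using Lemma \ref{stri}, we find that
$F\mapsto|x|^{1/2}A\int_Ie^{i(t-t')\Delta}F(t')\,dt'$ is bounded from $L_I^1L^2$
and from $L_I^{4/3}L^{4/3}$ to $L_I^4L^\infty$. Lemma \ref{CK} gives the bound
for $\Gamma F$.
\end{proof}

\begin{cor}\label{linear}
If $0\in I$, then
$\|e^{it\Delta}\varphi+\Gamma F\|_{X(I)}\lesssim\|\varphi\|_{\hh}+\|\D F\|_{N(I)}$.
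\end{cor}

\begin{proof}
Let $u=e^{it\Delta}\varphi+\Gamma F$. Since $\D$ commutes with $e^{it\Delta}$,
Lemmas \ref{stri} and \ref{wstri} bound $\D u$ in $S(I)$ and $|x|^{1/2}A\D u$ in
$L_I^4L^\infty$. Because
\begin{equation}\label{comm}
\partial_\theta\partial_1=\partial_1\partial_\theta-\partial_2,\qquad
\partial_\theta\partial_2=\partial_2\partial_\theta+\partial_1,
\end{equation}
the functions $u=A(1+\partial_\theta)u$ and
$\partial_ju=A(1+\partial_\theta)\partial_ju$ are linear combinations of the
components of $A\D u$.
\end{proof}

The last lemma is Strauss' inequality \cite{strauss} with angular regularity;
compare \cite{co}.

\begin{lem}\label{decay}
If $0<a\le\frac12$, then $\||x|^a[f]\|_{L^\infty}\lesssim\|f\|_{\hh}$.
\end{lem}

\begin{proof}
Regard $f$ as a function of $\rho$ with values in $H^1(\mathbb S^1)$. Then
$\int_0^\infty([f]^2+[\partial_\rho f]^2)\rho\,d\rho\le\|f\|_{\hh}^2$, and so
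$$
r[f](r)^2\le2\int_r^\infty[f][\partial_\rho f]\,\rho\,d\rho\le\|f\|_{\hh}^2.
$$
This suffices for $r\ge1$. For $r<1$ the Cauchy--Schwarz inequality gives
\[
[f](r)\le[f](1)+\int_r^1[\partial_\rho f]\,d\rho
\le(1+|\log r|^{\frac12})\|f\|_{\hh}.\qedhere
\]
\end{proof}

\section{Uniqueness}

Let $b_l\le l$, and put $P(f)=|x|^{b_1}|f|^2+|x|^{b_2}|f|^4$. Sobolev's
inequality on $B$ and Lemma \ref{decay} with $a=\frac12$ on $B^c$ give
\begin{equation}\label{P}
\|P(f)\|_{L^4(B)}+\|P(f)\|_{L^\infty(B^c)}\lesssim\|f\|_{\hh}^2+\|f\|_{\hh}^4.
\end{equation}
Since $|Q(f)-Q(g)|\lesssim(P(f)+P(g))|f-g|$, the map $Q$ is continuous from
$\hh$ to $L^2$. Thus \eqref{duhamel} makes sense for $u\in C(I;\hh)$.

\begin{proof}[Proof of Proposition \ref{unique}]
We may assume that $I$ is compact. Let $u,v$ be two solutions that agree at some
point of a subinterval $J$. We estimate $Q(u)-Q(v)$ in $L_J^{4/3}L^{4/3}$ on $B$
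and in $L_J^1L^2$ on $B^c$. By Lemma \ref{stri}, \eqref{P} and the inclusion
$L^4(B)\subset L^2(B)$,
$$
\|u-v\|_{S(J)}\le C\big(|J|^{\frac12}\|u-v\|_{L_J^4L^4}
+|J|\,\|u-v\|_{L_J^\infty L^2}\big),
$$
where $C$ depends on the norms of $u,v$ in $C(I;\hh)$ but not on $J$. These
quantities are finite because $H^1\subset L^4$. Hence $u=v$ on $J$ when $|J|$ is
small. Starting from $t=0$, finitely many such intervals cover $I$.
\end{proof}

\section{Small data scattering}

\subsection{Case: $b_1=0$}
We need one nonlinear estimate. The coefficient is allowed to depend on time,
which will be used in Section \ref{sec:positive}.

\begin{lem}\label{multi}
Let $l\in\{1,2\}$ and $0\le b\le2l-2$. Suppose that $K(t,x)$ is $C^2$ in $x\ne0$
and that $|\partial_x^jK|\lesssim|x|^{b-j}$ for $j=0,1,2$, uniformly in
$t\in I$. Then
$$
\|\D(Ku_1\cdots u_{2l+1})\|_{N(I)}\lesssim\prod_{k=1}^{2l+1}\|u_k\|_{X(I)}.
$$
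\end{lem}

\begin{proof}
Normalize $\|u_k\|_{X(I)}=1$. Put $F=Ku_1\cdots u_{2l+1}$ and
$$
U=\sum_k(|u_k|+|\nabla u_k|),\qquad W=\sum_k(|u_k|+|\partial_\theta u_k|),\qquad
V=\sum_k|\D u_k|.
$$
We have $|K|+|\partial_\theta K|\lesssim|x|^b$ and
$|\nabla K|+|\nabla\partial_\theta K|\lesssim|x|^{b-1}$. In particular $K$ and
$\partial_\theta K$ are locally bounded and lie in $W_{loc}^{1,3/2}(\R^2)$, so
the Leibniz rule holds across the origin. In each term of $\D F$, at most one
factor receives $\partial_\theta$ and at most one receives $\nabla$. These two
facts give, respectively,
$$
|\D F|\lesssim|x|^{2l-2}U^{2l}V\ \text{ on }B^c,\qquad
|\D F|\lesssim W^{2l}(V+|x|^{-1}W)\ \text{ on }B.
$$
On $B^c$ we use, for $l=1$ and $l=2$ respectively,
\begin{align*}
\|U^2V\|_{L_I^{4/3}L^{4/3}}&\lesssim\|V\|_{L_I^4L^4}^3\lesssim1,\\
\||x|^2U^4V\|_{L_I^1L^2}&\le
\||x|^{\frac12}U\|_{L_I^4L^\infty}^4\|V\|_{L_I^\infty L^2}\lesssim1.
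\end{align*}
On $B$ we use the Sobolev inequalities $\|W\|_{L^\infty}\lesssim\|V\|_{L^4}$ and
$\|W\|_{L^{24}}\lesssim\|V\|_{L^2}\lesssim1$. Since $|x|^{-1}\in L^{3/2}(B)$,
for almost every $t$ we get
$$
\|\D F\|_{L^{4/3}(B)}\lesssim\|W\|_{L^\infty}^2\,\|W^{2l-2}\|_{L^{12}(B)}\,
\|V+|x|^{-1}W\|_{L^{3/2}(B)}\lesssim\|V\|_{L^4}^3.
$$
The $L^{4/3}(I)$ norm of the right side is $\|V\|_{L_I^4L^4}^3\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $X=X(\R)$ and $\mathcal H(u)=e^{it\Delta}\varphi+\Gamma Q(u)$. The
difference $|u|^{2l}u-|v|^{2l}v$ is a sum of $2l+1$ products, each with one
factor $u-v$ or $\overline{u-v}$. So for $\|u\|_X,\|v\|_X\le\delta\le1$,
Corollary \ref{linear} and Lemma \ref{multi} give
\begin{equation}\label{contract}
\|\mathcal H(u)\|_X\le C\|\varphi\|_{\hh}+C\delta^3,\qquad
\|\mathcal H(u)-\mathcal H(v)\|_X\le C\delta^2\|u-v\|_X.
\end{equation}
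If $C\delta^2\le\frac12$ and $C\|\varphi\|_{\hh}\le\frac\delta2$, then
$\mathcal H$ has a fixed point $u$ in this ball. It is unique in $C(\R;\hh)$ by
Proposition \ref{unique}. Finally, $\D Q(u)\in N(\R)$ and the time exponents in
$N$ are finite. Hence by Lemma \ref{stri}
\begin{equation}\label{cauchy}
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{\hh}
\lesssim\|\D Q(u)\|_{N([t_1,t_2])}\to0\quad\text{as }t_1,t_2\to\pm\infty.
\end{equation}
Since $e^{it\Delta}$ is unitary on $\hh$, the solution scatters.
\end{proof}

\subsection{Case: $0<b_1<1$}\label{sec:positive}
Only the cubic term needs a new estimate. Write $b=b_1$ and
$$
m(f)=\||x|^{\frac b2}[f]\|_{L^\infty},\qquad
n(f)=\||x|^{\frac{b-1}3}[f]\|_{L^6}.
$$

\begin{lem}\label{cubic}
If $K$ is $C^2$ in $x\ne0$ and $|\partial^jK|\lesssim|x|^{b-j}$ for $j=0,1,2$,
then
$$
\|Kf_1\overline{f_2}f_3\|_{\hh}
\lesssim\sum_{j=1}^3\|f_j\|_{\hh}\prod_{k\ne j}m(f_k)+\prod_{k=1}^3n(f_k)
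\lesssim\prod_{k=1}^3\|f_k\|_{\hh}.
$$
\end{lem}

\begin{proof}
By \eqref{comm}, $\|f\|_{\hh}$ is comparable to $\|[f]+[\nabla f]\|_{L^2}$. For
$F=Kf_1\overline{f_2}f_3$, the bounds $[K]\lesssim|x|^b$,
$[\nabla K]\lesssim|x|^{b-1}$ and $[fg]\lesssim[f][g]$ give
$$
[F]+[\nabla F]\lesssim|x|^b\sum_j([f_j]+[\nabla f_j])\prod_{k\ne j}[f_k]
+|x|^{b-1}\prod_k[f_k].
$$
The first inequality now follows from H\"older's inequality. For the second,
apply Lemma \ref{decay}: with $a=\frac b2$ for $m$, and with $a=\frac b6$ on $B$
and $a=\frac12$ on $B^c$ for $n$. The resulting integrals $\int_B|x|^{b-2}dx$
and $\int_{B^c}|x|^{2b-5}dx$ are finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
The function $\overline{u(-t)}$ solves \eqref{eq} with conjugated coefficients
and data, so it suffices to work on $I=[0,\infty)$. For $t\in I$ set $\tau=1+t$
and $s=t/\tau\in J:=[0,1)$. Thus $\tau=(1-s)^{-1}$ and $dt=\tau^2ds$. Define the
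pseudo-conformal transform $\widetilde u$ of $u$ by
$$
u(t)=M_t\widetilde u(s),\qquad M_tg(x)=\tau^{-1}e^{i|x|^2/4\tau}g(x/\tau).
$$
The identity $|x-y|^2/t+|y|^2=|x|^2/\tau+|x/\tau-y|^2/s$, inserted in the kernel
of $e^{it\Delta}$, shows that $e^{it\Delta}M_0=M_te^{is\Delta}$. Consequently
$e^{i(t-t')\Delta}M_{t'}=M_te^{i(s-s')\Delta}$, and the transform of
$e^{it\Delta}\varphi+\Gamma F$ is
\begin{equation}\label{transform}
e^{is\Delta}\big(e^{-i|x|^2/4}\varphi\big)+\Gamma(\tau^2\widetilde F).
\end{equation}

We repeat the contraction argument in the Banach space $Z$ with norm
$$
\|u\|_Z=\|u\|_{X(I)}+\|\widetilde u\|_{X(J)}.
$$
The $\hh$ norms of $\varphi$ and $e^{-i|x|^2/4}\varphi$ are both controlled by
\eqref{weighted}. By Corollary \ref{linear} and \eqref{transform}, it remains to
prove that
\begin{equation}\label{goal}
\|\D F_l\|_{N(I)}+\|\D(\tau^2\widetilde F_l)\|_{N(J)}\lesssim1,\qquad l=1,2,
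\end{equation}
where $F_1=K_1u_1\overline{u_2}u_3$,
$F_2=K_2u_1\overline{u_2}u_3\overline{u_4}u_5$ and $\|u_k\|_Z=1$. Observe that
$\tau^2\widetilde F_l$ is the same product formed from the $\widetilde u_k$,
with the coefficient
$$
K_l^\sharp(s,x)=\tau^{2-2l}K_l(\tau x),\qquad
|\partial_x^jK_l^\sharp|\lesssim\tau^{b_l+2-2l}|x|^{b_l-j}.
$$

For $l=2$ we have $\tau^{b_2-2}\le1$, so Lemma \ref{multi} bounds both terms in
\eqref{goal}. For $l=1$, Lemma \ref{cubic} applied to $\tau^{-b}K_1^\sharp$
gives
$$
\|\tau^2\widetilde F_1(s)\|_{\hh}\lesssim(1-s)^{-b}.
$$
Next, the phase in $M_t$ is radial, so
$[u_k(t)](x)=\tau^{-1}[\widetilde u_k(s)](x/\tau)$. Therefore
$$
m(u_k(t))=\tau^{\frac b2-1}m(\widetilde u_k(s))\lesssim\tau^{\frac b2-1},\qquad
n(u_k(t))=\tau^{\frac b3-1}n(\widetilde u_k(s))\lesssim\tau^{\frac b3-1},
$$
and the first inequality of Lemma \ref{cubic} gives
$$
\|F_1(t)\|_{\hh}\lesssim(1+t)^{b-2}.
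$$
Since $b<1$, we have $(1-s)^{-b}\in L^1(J)$ and $(1+t)^{b-2}\in L^1(I)$. This
proves \eqref{goal}.

Hence \eqref{contract} holds with $Z$ in place of $X$ and \eqref{weighted} in
place of $\|\varphi\|_{\hh}$. The fixed point satisfies $\D Q(u)\in N(I)$, so it
scatters by \eqref{cauchy}. Uniqueness is again Proposition \ref{unique}.
\end{proof}

\section{Non-existence of scattering}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $H_{rad}^1$ denote the real-valued radial functions in $H^1$. For $R\ge1$,
Lemma \ref{decay} with $a=\frac12$ gives
$$
\int_{|x|>R}|x|^{b_l}|f|^{2l+2}\,dx\lesssim R^{b_l-l}\|f\|_{H^1}^{2l+2},
\qquad f\in H_{rad}^1.
$$
Since $b_l<l$, this and Rellich's theorem show that $H_{rad}^1$ embeds compactly
in $L^{2l+2}(|x|^{b_l}dx)$. Thus the energy
$$
E(f)=\frac12\int|\nabla f|^2\,dx-\frac14\int|x|^{b_1}f^4\,dx
+\frac16\int K_2f^6\,dx
$$
is $C^1$ and sequentially weakly lower semicontinuous on $H_{rad}^1$. For
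$0<\varepsilon\le1$ it therefore has a minimizer $\psi$ on the closed bounded
convex set
$$
\mathcal B_\varepsilon=\{f\in H_{rad}^1:\|f\|_{L^2}\le\varepsilon,\
\|\nabla f\|_{L^2}\le\varepsilon\}.
$$

Fix $g\in H_{rad}^1$ with $\|g\|_{L^2}=1$. For small $\lambda>0$ the function
$g_\lambda(x)=\varepsilon\lambda g(\lambda x)$ lies in $\mathcal B_\varepsilon$,
and
$$
E(g_\lambda)\le C\varepsilon^2\lambda^2-c\,\varepsilon^4\lambda^{2-b_1}
+C\varepsilon^6\lambda^{4-b_2},\qquad c>0.
$$
Because $b_1>0$, this is negative when $\lambda$ is small in terms of
$\varepsilon$. So $E(\psi)<0$. It follows that $\psi\ne0$ and that
$$
\|\nabla\psi\|_{L^2}^2\lesssim\|\psi\|_{H^1}^4+\|\psi\|_{H^1}^6
\lesssim\varepsilon^4.
$$
For small $\varepsilon$ we then have $\|\nabla\psi\|_{L^2}<\varepsilon$, so
$\psi$ is a local minimizer of $E$ on
$\{f\in H_{rad}^1:\|f\|_{L^2}=\|\psi\|_{L^2}\}$. The Lagrange multiplier rule
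yields $\omega\in\R$ such that
$$
-\Delta\psi+Q(\psi)=-\omega\psi
$$
against radial test functions. Every term is radial, so the identity holds
against all test functions. By Section 3, $Q(\psi)\in L^2$, and so
$\psi\in H^2$. Thus $u=e^{i\omega t}\psi$ solves \eqref{eq} with data of norm
$\|\psi\|_{\hh}\le\sqrt2\,\varepsilon$. By Proposition \ref{unique} it is the
only solution in $C(\R;\hh)$ with these data.

For any $f\in L^2$, the dispersive estimate and density show that
$e^{it\Delta}f\to0$ weakly in $L^2$ as $|t|\to\infty$. But
$|\langle u(t),\psi\rangle|=\|\psi\|_{L^2}^2>0$ for all $t$. Hence $u$ scatters
in neither time direction.
\end{proof}

\begin{rem}\label{gap}
For $b_1>0$ the argument of \cite{cl} relies on its estimate (4.1) with $q=2$
and $6<r<\infty$. That estimate is stated in an inhomogeneous Besov space, and
it includes the bound
$$
\|P_1e^{it\Delta}\varphi\|_{L_t^2L_\rho^rL_\theta^2}\lesssim\|\varphi\|_{L^2},
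$$
where $P_1$ is the projection to low frequencies and
$L_\rho^r=L^r(\rho\,d\rho)$. Take $\varphi(x)=\lambda g(\lambda x)$ with
$0\ne\widehat g\in C_0^\infty(\R^2\setminus\{0\})$. For small $\lambda$ we have
$P_1\varphi=\varphi$, and the left side is a positive multiple of
$\lambda^{-2/r}$. The right side does not depend on $\lambda$, so the bound
fails as $\lambda\to0$. The factor $\lambda^{-2/r}$ appears in
\cite[Lemma 2.2]{cl}, but is lost when the low frequencies are gathered into
one block. The same estimate is used there for the quintic term when $b_2>1$,
where Lemma \ref{wstri} now takes its place.
\end{rem}

\end{document}
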